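\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\sq}{\square}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\quad}
\numberwithin{equation}{section}

\title{Square products of five and six factorials:\\ a short proof of a theorem of Yudin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(n)$ be the smallest number of distinct factorials, the largest being $n!$, whose product is a square. Yudin recently proved that the integers with $F(n)=6$ have positive lower density, as Erd\H{o}s and Graham had conjectured, and that so do those with $F(n)=5$. We give a short proof of this theorem, including its refinements to squarefree integers and to each parity. The proof uses no exponential sums, character sums or sieve inequalities. Apart from classical estimates for primes, the deepest being Ingham's theorem on short intervals, it consists of elementary counting. The main new step is an application of the pigeonhole principle: most integers with a very large prime factor lie close to another such integer.
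\end{abstract}

\section{Introduction}

A \emph{representation} of an integer $n\ge2$ with $k\ge2$ factors is an identity
\[
 a_1!\,a_2!\cdots a_k!=\sq,\qquad 1\le a_1<\cdots<a_k=n,
\]
in which $\sq$ stands for a perfect square. Write $F(n)$ for the least possible $k$, with $F(n)=\infty$ when no representation exists, and $D_k(X)$ for the number of $n\le X$ with $F(n)=k$.

Erd\H{o}s and Graham~\cite{EG} showed that $F(n)\le6$ for composite $n$, and that $F(13p)=6$ for almost all primes $p$. They conjectured that $D_6(X)\gg X$; see also~\cite{Bloom}. Tao~\cite{T} proved that $D_3(X)=X^{1/2+o(1)}$. Yudin~\cite{Y} then found an asymptotic formula for $D_3(X)$, and settled the conjecture in the following form.

\begin{theorem}[{Yudin~\cite[Theorem~1.2]{Y}}]\label{thm:main}
For some $c_*>0$ and every sufficiently large $X$, the interval $[X/2,X]$ contains at least $c_*X$ squarefree integers $n$ of each of three kinds: those with $F(n)=6$, even ones with $F(n)=5$, and odd ones with $F(n)=5$.
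\end{theorem}

In particular $D_5(X)\asymp D_6(X)\asymp X$. The proof in~\cite{Y} uses primes in short intervals, the equidistribution estimate of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen~\cite{MRST} applied to a smooth weight in three variables, the Weil bound, the large sieve, and the count of integers with a three-factor representation. We prove Theorem~\ref{thm:main} with only the first of these five inputs. The formula for $D_3(X)$ is a separate result, which we neither use nor reprove.

\subsection*{Outline of the proof}
Following~\cite{Y}, we take $n=ap$ with $p$ prime and $a$ at most a small power of $X$. A representation with at most five factors yields two blocks of consecutive integers whose product, times a factorial $c!$, is a square. The upper block ends at $n$, and the lower block contains a multiple $tp$ of $p$. If any term has a large prime in its squarefree part, then it has a partner in the other block, and the two are in the ratio $t/a$. From here there are four steps.
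\begin{enumerate}[label=(\arabic*)]
\item Most of our integers $n$ have another one within a bounded distance below them. That neighbour can have no partner unless $t/a$ has a bounded denominator, so the upper block stops before reaching it. The lower block is then trapped between $tp^-$ and $tp^+$, where $p^\pm$ are the primes adjacent to $p$.
\item For $F(n)=6$ we avoid bounded denominators by taking $n$ free of small primes. For $F(n)=5$ we need only treat $c=0$. In that case a long block would contain many integers with a small squarefree part, which is rare.
\item Once both blocks are short, the term $n-1$ usually cannot belong to the upper one. If the lower one has two or more terms, then $c$ is usually large, and the primes in $(c/2,c]$ force the possible lower blocks to be widely spaced.
\item If both blocks are single terms, then $n$ is a multiple of a large divisor of the squarefree part of $c!$. This is impossible for $c=0$, and rare for $n$ free of small primes.
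\end{enumerate}

The two-block equation, Lemma~\ref{lem:coarse}, the use of $n-1$ and the arguments of Section~\ref{sec:proof} are adapted from~\cite[Sections~4 and~7]{Y}. Lemma~\ref{lem:unmatched} extends~\cite[Lemma~4.3]{Y} from $n-1$ to all terms. What is new is the treatment of long blocks in steps (1) and (2), and of the lower block in step (3). It draws on Erd\H{o}s's bound for a product of squarefree parts~\cite{E,ES}. The comparison of $c$ with $\log X$ times the block length appears, for three factorials, in~\cite{T} and~\cite[Section~3]{Y}, and our spacing argument is a two-element form of the idea behind Gallagher's larger sieve~\cite{G}. Everything needed from these papers is proved below.

\section{Notation and tools}

We write $s(x)$ for the squarefree part of a positive integer $x$, that is, the least $d$ such that $x/d$ is a square. The largest prime factor of $x$ is $P(x)$, with $P(1)=1$, and $(x)_\ell=x!/(x-\ell)!$. Both $p$ and $q$ are reserved for primes, $\pi(x)$ counts the primes up to $x$, and $\vartheta(x)=\sum_{q\le x}\log q$. All implied constants are absolute.

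\subsection{Primes}
We use the prime number theorem, Bertrand's postulate, and the bounds
\[
 \prod_{q\le y}q\le4^y,\qquad \sum_{q\le y}\frac{\log q}q\ll\log y,\qquad \prod_{q\le y}\Bigl(1+\frac1q\Bigr)\ll\log y\qquad(y\ge2).
\]
A prime in $(c/2,c]$ divides $c!$ exactly once, so for large $c$
\begin{equation}\label{eq:factorial}
 s(c!)\ge\prod_{c/2<q\le c}q\ge e^{c/3}.
\end{equation}
Ingham's theorem~\cite{I} gives $\vartheta(x+x^{2/3})-\vartheta(x)\sim x^{2/3}$ as $x\to\infty$. On cutting $(x-y,x]$ into intervals of this shape and one leftover piece, we obtain
\begin{equation}\label{eq:ingham}
 y\ll\vartheta(x)-\vartheta(x-y)+x^{2/3}\qquad(0\le y\le x/2).
\end{equation}

\subsection{Squarefree parts}
Few integers have a small squarefree part:
\begin{equation}\label{eq:small}
 \#\{x\le X:s(x)\le Y\}\le\sum_{d\le Y}\sqrt{X/d}\le2\sqrt{XY}.
\end{equation}

\begin{lemma}\label{lem:smooth}
For $2\le y\le X$, there are $O\bigl(X(\log y/\log X)^2\bigr)$ integers $x\le X$ with $P(s(x))\le y$.
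\end{lemma}

\begin{proof}
By~\eqref{eq:small}, only $O(X^{3/4})$ of them have $s(x)\le\sqrt X$. The others have $w(x)\ge\frac12\log X$, where $w(x)=\sum_{q\mid x,\,q\le y}\log q$. It remains to note that
\[
 \sum_{x\le X}w(x)^2\le X\Bigl(\sum_{q\le y}\frac{\log q}q\Bigr)^2+X\sum_{q\le y}\frac{(\log q)^2}q\ll X(\log y)^2.\qedhere
\]
\end{proof}

\section{At most five factorials: two blocks}

Let $K\ge10^6$ be a fixed integer, to be chosen in Section~\ref{sec:proof}. From now on $X$ is large in terms of $K$, and
\[
 A=X^{1/\sqrt K}\le X^{1/1000}.
\]
A \emph{candidate} is a squarefree integer $n=ap\in(X/2,X]$ with $a\le A$ and $p$ prime. Thus $p=P(n)>X/(2A)$, and each prime $p$ gives at most $A$ candidates.

Suppose that a candidate $n$ has a representation with at most five factors. List the arguments in decreasing order, adding zeros if there are fewer than five, as $n,\,n-\ell_1,\,m,\,m-\ell_2,\,c$. After cancelling squares we have
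\begin{equation}\label{eq:blocks}
 (n)_{\ell_1}\,(m)_{\ell_2}\,c!=\sq,\qquad n>n-\ell_1\ge m\ge m-\ell_2\ge c\ge0,
\end{equation}
with $c=0$ if there were at most four factors. A \emph{solution} always means a solution of~\eqref{eq:blocks} in which $n$ is a candidate. Its \emph{terms} are the integers in the \emph{upper block} $(n-\ell_1,n]$ and the \emph{lower block} $(m-\ell_2,m]$. Put $L=\max(\ell_1,\ell_2)$.

\begin{lemma}\label{lem:coarse}
In every solution, $L\le X^{7/10}$ and $c\ll L\log X$, and the lower block contains $tp$ for some integer $1\le t<a$.
\end{lemma}

\begin{proof}
There is no prime in $(n-\ell_1/2,n]$, since it would divide the left side of~\eqref{eq:blocks} exactly once. So $\ell_1\ll X^{2/3}$ by~\eqref{eq:ingham}. A prime in $(m-\ell_2/2,m]$ divides $(m)_{\ell_2}c!$ exactly once, and hence divides $(n)_{\ell_1}\le X^{\ell_1}$. So~\eqref{eq:ingham} gives $\ell_2\ll\ell_1\log X+X^{2/3}$, and $L\le X^{7/10}$. In the same way, the product of the primes in $(c/2,c]$ divides $(n)_{\ell_1}(m)_{\ell_2}\le X^{2L}$, and $c\ll L\log X$ by~\eqref{eq:factorial}.

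It follows that $p>\max(L,c)$, so $p$ divides $(n)_{\ell_1}c!$ exactly once. Some lower term is therefore a multiple of $p$, and it is less than $n=ap$.
\end{proof}

Write $t/a=u/v$ in lowest terms, so that
\[
 1\le u<v\le A,\qquad v\mid n.
\]
An upper term $x$ and a lower term $x'$ are \emph{matched} if $x'=(u/v)x$. For example, $n$ and $tp$ are matched. A term that belongs to no such pair is \emph{unmatched}. In particular, an upper term $n-i$ is unmatched whenever $v\nmid i$.

\begin{lemma}\label{lem:unmatched}
Every unmatched term $x$ satisfies
\[
 P(s(x))\le\max(c,2vL)\le2AL<X^{3/4}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:blocks}, a prime $q>c$ dividing $s(x)$ divides a second term. If the two terms lie in one block, then $q<L$. Otherwise they are $n-i$ and $tp-j$ with $|i|,|j|<L$, and $q$ divides
\[
 v(tp-j)-u(n-i)=ui-vj.
\]
The left side does not vanish, as $x$ is unmatched, so $q<2vL$. The last two inequalities follow from Lemma~\ref{lem:coarse}.
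\end{proof}

We also need to know that the squarefree parts of the terms are usually large. Call an arithmetic progression \emph{admissible} if it lies in one block, has at least $L/(8K)$ terms, and its terms are coprime to its common difference.

\begin{lemma}\label{lem:erdos}
For all but $o(X)$ candidates, every solution has the following property. If the squarefree part of each of the $\ell$ terms of an admissible progression divides a positive integer $R$, then $\ell R^{1/\ell}>X^{3/4}$.
\end{lemma}

\begin{proof}
Suppose that $\ell R^{1/\ell}\le X^{3/4}$. A prime $q$ divides at most $\lfloor\ell/q\rfloor+1$ terms $x$ of the progression, so
\[
 \prod_xs(x)\le\prod_{q\mid R}q^{\lfloor\ell/q\rfloor+1}\le\ell!\,R\le X^{3\ell/4}.
\]
At least $\ell/16$ of the terms therefore lie in $\mathcal S=\{x\le X:s(x)\le X^{4/5}\}$. By~\eqref{eq:small}, $|\mathcal S|\le2X^{9/10}$.

Let $H$ be the power of $2$ with $L\le H<2L$, and let $z\in\{n,tp\}$ lie in the same block as the progression. Then $z$ is within $H$ of at least $H/(256K)$ elements of $\mathcal S$. Each element of $\mathcal S$ is within $H$ of at most $3H$ integers, so for a given $H$ there are $O(K|\mathcal S|)$ possible $z$. There are $O(\log X)$ values of $H$, and $z$ determines $p=P(z)$. This leaves $O(KAX^{9/10}\log X)=o(X)$ candidates.
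\end{proof}

\section{Long blocks}

\begin{lemma}\label{lem:long}
For all but $O(X/K)$ candidates, every solution with $v>K$ or $c=0$ has $L\le A^3$.
\end{lemma}

\begin{proof}
\emph{Case 1: $v>K$.}\quad
Discard each candidate $n$ for which none of $n-1,\dots,n-K$ is a candidate. Any two of these differ by more than $K$, so there are at most $X/K+1$ of them. Let $p^-<p<p^+$ be consecutive primes, and discard also the candidates $ap$ with $p^+-p^->A^2$. Since $\sum_{2<p\le X}(p^+-p^-)\ll X$, this affects $O(X/A^2)$ primes and $O(X/A)$ candidates.

For a remaining $n$, some $n-i$ with $1\le i\le K$ is a candidate, and so $P(s(n-i))>X^{3/4}$. As $v\nmid i$, Lemma~\ref{lem:unmatched} shows that $n-i$ is not in the upper block. Hence $\ell_1\le K<v$, and $n$ and $tp$ are the only matched terms. Now $P(s(tp^\pm))=p^\pm>p/2>X^{3/4}$, so by the same lemma neither $tp^-$ nor $tp^+$ is in the lower block. That block contains $tp$, and thus $\ell_2<t(p^+-p^-)\le A^3$.

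\step{Case 2: $v\le K$ and $c=0$.}
Suppose that $L>A^3$. We first find an admissible progression of unmatched terms. If $\ell_1>L/4$, take the upper terms $n-i$ with $i\equiv1\pmod v$. They are coprime to $v$, and there are at least $(\ell_1-1)/v\ge L/(8K)$ of them. If $\ell_1\le L/4$, then $\ell_2=L$. All matched lower terms lie in $(tp-\ell_1,tp]$, so on one side of this interval the lower block has at least $3L/8$ consecutive unmatched terms, and we take those.

Let $\ell$ be the number of terms taken. By Lemma~\ref{lem:unmatched}, each of their squarefree parts divides
\[
 R=\prod_{q\le2KL}q\le4^{2KL}\le4^{16K^2\ell}.
\]
Then $\ell R^{1/\ell}\le4^{16K^2}X^{7/10}<X^{3/4}$, so $n$ is one of the $o(X)$ exceptions in Lemma~\ref{lem:erdos}.
\end{proof}

\section{Short blocks}

\begin{lemma}\label{lem:short}
For all but $O(X/K)$ candidates, every solution with $L\le A^3$ has $\ell_1=\ell_2=1$.
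\end{lemma}

\begin{proof}
\emph{The upper block.}\quad
If $\ell_1\ge2$, then $n-1$ is an unmatched term, and $P(s(n-1))\le2A^4$ by Lemma~\ref{lem:unmatched}. By Lemma~\ref{lem:smooth} and the choice of $A$, this happens for $O(X/K)$ integers $n$.

\step{The lower block.}
Now let $\ell_1=1$ and $\ell=\ell_2\ge2$, and discard the exceptions in Lemma~\ref{lem:erdos}. A prime in the squarefree part of a lower term divides $n$, $c!$ or another lower term. We may therefore apply that lemma to the whole lower block with $R=n\prod_{q\le c+\ell}q$. It gives
\[
 X^{3/4}<\ell R^{1/\ell}\le A^3X^{1/2}\,4^{1+c/\ell},\qquad\text{so}\qquad c>\tfrac1{10}\,\ell\log X.
\]
Fix such a pair $(\ell,c)$. By Lemma~\ref{lem:coarse} there are $O(A^6\log X)$ choices. Since $n$ is squarefree, $n=s((m)_\ell\,c!)$, and it suffices to count the values of $m$.

Suppose that $m$ and $m+h$ both occur, for candidates $ap$ and $a'p'$, and that $h\ge\ell$. A prime in $(c/2,c]$ that does not divide $aa'$ divides neither candidate, because $c<\min(p,p')$. It must then divide both $(m)_\ell$ and $(m+h)_\ell$, and hence some $h+j$ with $|j|<\ell$. By~\eqref{eq:factorial} and the inequality $(h-j)(h+j)\le h^2$,
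\[
 X^{\ell/30}\le e^{c/3}\le aa'\prod_{|j|<\ell}(h+j)\le A^2h^{2\ell}.
\]
Thus $h\ge X^{1/60}/A>X^{1/100}$. An interval of length $X^{1/100}$ therefore contains at most $\ell\le A^3$ values of $m$. In total we obtain $O(A^9X^{99/100}\log X)=o(X)$ candidates.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The remaining representations}
Call an integer \emph{rough} if it has no prime factor $q\le K$.

\begin{proposition}\label{prop:lower}
Apart from $O(X/K)$ exceptions, every candidate has $F(n)\ge5$, and every rough candidate has $F(n)\ge6$.
\end{proposition}

\begin{proof}
A candidate with $F(n)\le4$ has a solution with $c=0$. A rough candidate with $F(n)\le5$ has a solution with $v>K$, since $v\mid n$ and $v>1$. Outside the exceptions of Lemmas~\ref{lem:long} and~\ref{lem:short}, the only terms of such a solution are $n$ and $tp$. Then~\eqref{eq:blocks} reduces to $uv\,c!=\sq$. As $v$ is squarefree, coprime to $u$ and larger than $u$, we get
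\[
 s(c!)=v\,s(u)<v^2.
\]
This rules out $c=0$. In the rough case it shows that $c>K$, and that $n$ is a multiple of a divisor of $s(c!)$ exceeding $\sqrt{s(c!)}$. By~\eqref{eq:factorial}, the number of such $n\le X$ is at most
\[
 X\sum_{c>K}\frac{2^{\pi(c)}}{\sqrt{s(c!)}}\ll X\sum_{c>K}e^{-c/7}\ll\frac XK.\qedhere
\]
\end{proof}

\subsection{Counting candidates}
Let $\mathcal B$ be the set of rough squarefree integers in $(1,A/3]$. For $d\in\{1,2,3\}$, let $\mathcal C_d$ be the set of integers $dbp\in(X/2,X]$ with $b\in\mathcal B$ and $p$ prime. Here $p>db$, so these integers are candidates, with $a=db$, and each arises from just one pair $(b,p)$.

Every positive integer is the product of a square, a divisor of $\prod_{q\le K}q$ and a rough squarefree integer. Hence
\[
 \log\frac A3\le\sum_{x\le A/3}\frac1x\le\frac{\pi^2}6\prod_{q\le K}\Bigl(1+\frac1q\Bigr)\cdot\Bigl(1+\sum_{b\in\mathcal B}\frac1b\Bigr),
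\]
and counting the primes $p$ for each $b$ gives
\[
 |\mathcal C_d|\gg\frac X{\log X}\sum_{b\in\mathcal B}\frac1b\gg\frac X{\log X}\cdot\frac{\log A}{\log K}=\frac X{\sqrt K\log K}.
\]
The implied constants here and in Proposition~\ref{prop:lower} do not depend on $K$. We can thus fix $K$ so large that, for all large $X$, the $O(X/K)$ exceptions make up at most half of each $\mathcal C_d$. Remove them. Each of the three sets retains at least $c_*X$ elements, for some constant $c_*>0$.

\subsection{Six factors}
The remaining $n=ap\in\mathcal C_1$ are rough, so $F(n)\ge6$. Equality follows from the identity of Erd\H{o}s and Graham~\cite{EG},
\[
 n!\,(n-1)!\,p!\,(p-1)!\,a!\,(a-1)!=\bigl(n\,(n-1)!\,(p-1)!\,(a-1)!\bigr)^2,
\]
whose six arguments are positive and distinct because $K<a\le A<p-1$.

\subsection{Five factors}
The remaining elements of $\mathcal C_2$ are even, those of $\mathcal C_3$ are odd, and all have $F(n)\ge5$. For $d\in\{2,3\}$ write $n=dz$ and $m=(d-1)z$. Since $d(d-1)=d!$, we have an identity of Straus's type (see~\cite[Fact~7]{EG}),
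\[
 n!\,(n-1)!\,m!\,(m-1)!\,d!=\bigl(d!\,z\,(n-1)!\,(m-1)!\bigr)^2.
\]
Its five arguments are distinct for large $X$, so $F(n)=5$. Theorem~\ref{thm:main} follows.\qed

\section{Further questions}

Yudin~\cite[Section~8]{Y} asks whether $D_k(X)/X$ converges for $k=4,5,6$. Our proof, like the original one, applies only to integers with a very large prime factor, and leaves this open. It uses Ingham's theorem in just one place, the bound for $L$ in Lemma~\ref{lem:coarse}.

\begin{question}
Can Theorem~\ref{thm:main} be proved as briefly with no information about primes beyond the prime number theorem?
\end{question}

\end{document}
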